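\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remarks}[theorem]{Remarks}
\newenvironment{myproof}{\begin{proof}[{\rm\bf Proof.}]}{\end{proof}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ep}{\varepsilon}
\numberwithin{equation}{section}

\title{Curves of zeros of complex caloric functions and the number of singularities of complex viscous Burgers equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the non-isolated zeros of complex-valued solutions of $v_t=v_{xx}$ with no hypothesis on the zeros of the initial data. If $v$ is analytic and is not a multiple of a real solution, they form disjoint analytic graphs $x=\gamma(t)$ which exist for all time. For rapidly decaying data the graphs are straight lines and come from a reflection symmetry. We also prove that the complex viscous Burgers equation has only finitely many singularities when the data are compactly supported, as suggested by Pol\'a\v cik and \v Sver\'ak. In both results the optimal decay condition is found.
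\end{abstract}

\section{Introduction}

In \cite{PS} Pol\'a\v cik and \v Sver\'ak studied complex-valued solutions of the viscous Burgers equation
\begin{equation}\label{B}
u_t+uu_x=u_{xx}
\end{equation}
in $\R\times(0,\infty)$. Through the formula $u=-2v_x/v$, the singularities of $u$ become the zeros of a complex-valued solution $v$ of the heat equation. Their main theorem \cite[Theorem 3.3]{PS} states that the zeros of $v$ are isolated, provided that $v$ is bounded and does not vanish near the line $t=0$. They also found data producing infinitely many singularities, and asked whether the number is always finite for compactly supported data \cite[Remark 5.2(ii)]{PS}. In this note we determine what happens without the hypothesis on the initial zeros, and we answer this question.

One case has to be set aside. We call $v$ \emph{essentially real} if it is a constant multiple of a real-valued function. The zero set is then that of a real solution. For every other real analytic solution, bounded or not, we prove that the non-isolated zeros form a locally finite union of disjoint analytic graphs $x=\gamma(t)$, each defined on the whole time interval (Theorem~\ref{main}). Such a curve cannot turn back, meet another one, or leave to infinity in finite time. In particular, all zeros are isolated as soon as there is one time, however late, at which $v$ does not vanish. Every analytic graph does occur, and analyticity cannot be dropped.

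For localized data the description becomes explicit. Suppose that $v$ is bounded and not essentially real, and that its initial value $v_0$ approaches constants at $\pm\infty$ faster than $\exp(-\lambda x^2\log|x|)$ for every $\lambda$. Then all zeros are isolated unless $e^{bx/2}v_0(x_0+x)$ is odd for some real $x_0,b$, and the only possible curves of zeros are the corresponding lines $x=x_0+bt$ (Theorem~\ref{rigid}). No fixed $\lambda$ is sufficient for this (Proposition~\ref{curved}).

We then count the singularities of \eqref{B}. For weights $\phi$ with a mild regularity property, the condition $\int e^{\phi(|x|)}|u_0|\,dx<\infty$ on the initial data forces the number of singularities to be finite if and only if $\int^\infty\phi(r)r^{-2}\,dr=\infty$ (Theorem~\ref{finite}). Thus compact support or exponential decay is enough, while decay like $e^{-|x|^\alpha}$ with $\alpha<1$ is not.

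The proof in \cite{PS} follows a curve of zeros backward in time and applies the maximum principle. We follow it in complex time instead. Branching is excluded by a theorem of Schur on Hermite polynomials, and escape to infinity by Schottky's theorem. From \cite{PS} we take the local expansion in caloric polynomials, the use of Appell's transformation, and the scheme for producing infinitely many singularities.

The blow-up rates and profiles at the isolated singularities were classified by Li \cite{Li}. Nadirashvili and Varkentina \cite{NV} showed that nodal curves of a single bounded real solution reach the initial line, and that they cannot escape to infinity in finite real time. The motion of complex zeros under the heat flow is studied in \cite{PKS,HHJK}. Closest to Theorem~\ref{rigid} is the work of Allen and Kon \cite{AK}, who recover exponentially decaying data, up to a factor, from the entire zero set of $v_{xx}$ at a sequence of times. They compare the roots of Hermite polynomials in the limit $t\to\infty$. Here we need to know only one arc of zeros.

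\section{Cole-Hopf transformation and complex extensions}

We write $v=v_1+iv_2$ with $v_1,v_2$ real, so that $v$ is essentially real exactly when $v_1,v_2$ are linearly dependent. We denote open discs by $D(a,r)$ and the heat kernel by $\Gamma$. A bounded solution in $\R\times(0,\infty)$ has the form $\Gamma(\cdot,t)*v_0$ with $v_0\in L^\infty$, and it extends holomorphically to $\C\times\{\Re t>0\}$.

For $u_0\in L^1(\R)$, the solution of \eqref{B} is understood as in \cite{PS}. It is $u=-2v_x/v$, where $v$ is the bounded solution with data $v_0(x)=\exp(-\frac12\int_{-\infty}^xu_0)$. Its singularities are the zeros of $v$.

We shall often consider bounded data of the form
\begin{equation}\label{data}
v_0(x)=c_\pm+w_0(x)\quad(\pm x>0),\qquad w_0=w_1+iw_2\in L^1(\R).
\end{equation}
With $\zeta=1/(2\sqrt t)$ and $\xi=x\zeta$, the solution is
\begin{equation}\label{selfsim}
\begin{aligned}
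v(x,t)&=E(\xi)+\frac{\zeta}{\sqrt\pi}\int_\R e^{-(\xi-\zeta y)^2}w_0(y)\,dy,\\
E(\xi)&=c_-+\frac{c_+-c_-}{\sqrt\pi}\int_{-\infty}^\xi e^{-y^2}dy.
\end{aligned}
\end{equation}
Hence, if $v$ has zeros at arbitrarily large times, then $0$ lies on the segment joining $c_-$ and $c_+$. After multiplying $v$ by a constant we then have
\begin{equation}\label{normal}
c_-\le0\le c_+,\qquad v_2(\cdot,0)=w_2 .
\end{equation}

By a \emph{holomorphic solution} we mean a holomorphic function $F(z,s)$ with $F_s=F_{zz}$, on a connected open set. Since $\partial_s^nF=\partial_z^{2n}F$, it vanishes identically if $F(\cdot,s)$ does so for one $s$. Its Taylor series in $z$ is
\begin{equation}\label{sideways}
F(z,s)=\sum_{n\ge0}\Big(a^{(n)}(s)\frac{z^{2n}}{(2n)!}+b^{(n)}(s)\frac{z^{2n+1}}{(2n+1)!}\Big),
\end{equation}
where $a=F(0,\cdot)$ and $b=F_z(0,\cdot)$. If $a,b$ are any holomorphic functions in a domain $\Omega$, Cauchy's estimates show that \eqref{sideways} defines a holomorphic solution in $\C\times\Omega$ and that
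\begin{equation}\label{order2}
|F(z,s)|\le Ce^{C|z|^2},\quad\text{locally uniformly in }s\in\Omega.
\end{equation}
So \eqref{order2} holds for every holomorphic solution in $\C\times\Omega$. It also follows that a real analytic solution in $\R\times I$, with $I$ an open interval, extends to $\C\times\Omega$ for some simply connected $\Omega\supset I$.

The next lemma is a standard use of the maximum principle; compare \cite{NV,PS}.

\begin{lemma}\label{mp}
Let $v\not\equiv0$ be a bounded solution in $\R\times(0,\infty)$.

{\rm(i)} If $v$ vanishes on a continuous graph $x=\gamma(t)$, $t>0$, then $\gamma$ is bounded as $t\to0$.

{\rm(ii)} If $v$ vanishes on two such graphs $\gamma_1<\gamma_2$, then $\liminf_{t\to0}(\gamma_2-\gamma_1)>0$.
\end{lemma}

\begin{myproof}
Allow also $\gamma_1\equiv-\infty$ or $\gamma_2\equiv+\infty$. For $0<\tau<t$ and $\gamma_1(t)<x<\gamma_2(t)$, the maximum principle gives
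\[
|v(x,t)|\le\sup|v|\int_{\gamma_1(\tau)}^{\gamma_2(\tau)}\Gamma(x-y,t-\tau)\,dy .
\]
If (i) or (ii) failed, the right-hand side would tend to $0$ along a sequence $\tau\to0$. Then $v$ would vanish on an open set, and hence everywhere.
\end{myproof}

\section{Common nodal sets of caloric functions}

Let $H_m$ be the Hermite polynomials, orthogonal for the weight $e^{-x^2}$. Their roots are simple, and $H_m$, $H_{m+1}$ have no root in common. Schur \cite{Schur1,Schur2} proved that for $k\ge1$ both $H_{2k}(x)$ and $H_{2k+1}(x)/x$, regarded as polynomials in $x^2$, are irreducible over $\mathbb Q$. Two of these polynomials with a common root must therefore have the same degree, so they come from consecutive Hermite polynomials, which is impossible. Thus
\begin{equation}\label{schur}
H_m(x)=H_n(x)=0,\quad m\ne n\qquad\Longrightarrow\qquad x=0 .
\end{equation}

We begin with a complex form of \cite[Lemma 3.1]{PS}.

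\begin{lemma}\label{branches}
Let $F$ be a holomorphic solution near $(0,0)$ such that $F(\cdot,0)$ has a zero of order $m\ge1$ at $0$. There are functions $\xi_1,\dots,\xi_m$, holomorphic near $0$, such that for small $\zeta$ the zeros of $F(\cdot,-\zeta^2)$ near $0$ are exactly the numbers $\zeta\xi_j(\zeta)$. The values $\xi_j(0)/2$ are the roots of $H_m$, and $\xi_j$ is odd if $\xi_j(0)=0$.
\end{lemma}

\begin{myproof}
Grouping the Taylor series by parabolic degree gives $F=\sum_{n\ge m}a_nP_n$ with $a_m\ne0$, where
\[
P_n(z,s)=\sum_{2k\le n}\frac{n!}{k!(n-2k)!}z^{n-2k}s^k,\qquad P_n(\xi,-1)=H_n(\xi/2).
\]
Hence $\Phi(\xi,\zeta)=\zeta^{-m}F(\zeta\xi,-\zeta^2)$ is holomorphic for bounded $\xi$ and small $\zeta$, and $\Phi(\xi,0)=a_mH_m(\xi/2)$. The implicit function theorem provides the $\xi_j$, and Rouch\'e's theorem shows that there are no further zeros. The last assertion follows from $\Phi(-\xi,-\zeta)=(-1)^m\Phi(\xi,\zeta)$ and the uniqueness of the implicit function.
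\end{myproof}

\begin{lemma}\label{local}
Let $F_1,F_2$ be linearly independent holomorphic solutions. Near each of its non-isolated points, the set $\{F_1=F_2=0\}$ coincides with the graph $z=g(s)$ of a holomorphic function.
\end{lemma}

\begin{myproof}
Let the point be the origin. After subtracting a multiple of $F_1$ from $F_2$, we may assume that $F_1(\cdot,0)$ and $F_2(\cdot,0)$ vanish to different orders. Apply Lemma~\ref{branches} to both functions. By \eqref{schur}, a function $\xi_j$ belonging to $F_1$ and a function $\tilde\xi_k$ belonging to $F_2$ are different for all small $\zeta$, unless $\xi_j(0)=\tilde\xi_k(0)=0$. There is at most one such pair. As the origin is not isolated, this pair exists and agrees on a sequence $\zeta\to0$, hence identically. Finally, $\zeta\xi_j(\zeta)$ is even, so it is a holomorphic function of $s=-\zeta^2$.
\end{myproof}

To continue these graphs we need to control how fast a zero can move. This is the purpose of the next lemma, on which Section~\ref{sec-rigid} also rests. Its proof starts with the familiar device of touching a graph from above by a paraboloid.

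\begin{lemma}\label{osc}
There are absolute constants $c_0\in(0,1)$ and $C_0$ with the following property. Let $F$ be a holomorphic solution in $\C\times D(s_1,\delta)$. Let $A,R>0$ satisfy $A\delta\le c_0$ and
\begin{equation}\label{H}
|F(z,s_1)|\le Me^{A(R^2+|z|^2)}\quad(z\in\C),\qquad M:=\max_{|z|\le R}|F(z,s_1)|>0 .
\end{equation}
If $(g,\sigma)$ is a holomorphic map of $D(0,1)$ into the zero set of $F$, and $|g(0)|\le R$, then
\[
|g(\zeta)-g(0)|\le C_0(A\delta)^{1/3}R\qquad(|\zeta|\le1/2).
\]
\end{lemma}

\begin{myproof}
Parabolic scaling preserves $\ep:=A\delta$, so we may assume $s_1=0$ and $R=M=1$. Put $f=F(\cdot,0)$, $K=1/(12\delta)$ and $\eta=\ep^{1/3}$. We claim that for every $b$ with $|b|\le2$ there is an affine function $\ell$ such that
\begin{equation}\label{line}
|\ell(s)-b|\le\eta/2,\qquad F(\ell(s),s)\ne0\qquad(|s|<\delta).
\end{equation}

Let $\mu(r)=\log\max_{|z-b|\le r}|f(z)|$. Then $\mu(3)\ge0$ and $\mu(6)\le65A$, so the three circles theorem gives $\mu(\sqrt\ep)\ge-65A\log_2(3/\sqrt\ep)$. If $c_0\le1/48$, then $K\ge4A$ and
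\[
\log|f(z)|-K|z-b|^2\le9A-\tfrac12K|z-b|^2 .
\]
The left-hand side therefore attains its maximum at some point $z_0$. This maximum is at least $\mu(\sqrt\ep)-K\ep$. Since $K=A/(12\ep)$, we obtain
\[
|z_0-b|^2\le24\ep\big(10+65\log_2(3/\sqrt\ep)\big)\le\eta^2/9,
\]
provided that $c_0$ is small enough.

Put $\beta=2K\overline{(z_0-b)}$ and $\ell(s)=z_0-2\beta s$. Then $|\ell(s)-b|\le\frac43|z_0-b|\le\eta/2$ for $|s|<\delta$. The Galilean transform
\[
W(z,s)=e^{-\beta z+\beta^2s}F(\ell(s)+z,s)/f(z_0)
\]
is a holomorphic solution with $W(0,0)=1$, and the maximality of $z_0$ says precisely that $|W(z,0)|\le e^{K|z|^2}$. Cauchy's estimate on the circle $|z|^2=n/K$ yields $|\partial_z^{2n}W(0,0)|\le(2n)!\,(eK/n)^n$. As $(2n)!/n!\le(2n)^n$, we have for $|s|<\delta$
\[
|W(0,s)-1|\le\sum_{n\ge1}\frac{|s|^n}{n!}|\partial_z^{2n}W(0,0)|\le\sum_{n\ge1}(e/6)^n<1 .
\]
This proves \eqref{line}.

Let $\ell_\pm$ correspond to $b=g(0)\pm\eta$, so that $\eta\le|\ell_+-\ell_-|\le3\eta$. The function
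\[
h=\frac{g-\ell_-\circ\sigma}{\ell_+\circ\sigma-\ell_-\circ\sigma}
\]
is holomorphic in $D(0,1)$, omits the values $0$ and $1$, and satisfies $|h(0)|\le3/2$. By Schottky's theorem, $|h|$ is bounded by an absolute constant for $|\zeta|\le1/2$. The lemma follows.
\end{myproof}

In particular, if $g$ is holomorphic in $D(s_1,\delta)$, $F(g(s),s)=0$ and $|g(s_1)|\le R$, then under the hypotheses of the lemma
\begin{equation}\label{speed}
|g'(s_1)|\le2C_0(A\delta)^{1/3}R/\delta .
\end{equation}

\begin{lemma}\label{noescape}
Let $F\not\equiv0$ be a holomorphic solution in $\C\times\Omega$, and let $D$ be a disc with $\bar D\subset\Omega$. If $g$ is holomorphic in $D$ and $F(g(s),s)=0$, then $g$ extends continuously to $\bar D$.
\end{lemma}

\begin{myproof}
The function $\max_{|z|\le1}|F(z,s)|$ is continuous and positive on $\bar D$. Together with \eqref{order2}, this gives one $A$ for which \eqref{H} holds for all $s_1\in\bar D$ and all $R\ge1$. Let $d(s)$ be the distance from $s$ to $\partial D$. Using \eqref{speed} with $R=1+|g(s)|$ and $\delta=\min(d(s),c_0/A)$, we get
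\[
|g'(s)|\le C(1+|g(s)|)\,d(s)^{-2/3}.
\]
Integration along radii shows first that $g$ is bounded, and then that its radial limits exist uniformly.
\end{myproof}

\begin{proposition}\label{holo}
Let $\Omega$ be simply connected, and let $F_1,F_2$ be linearly independent holomorphic solutions in $\C\times\Omega$. The non-isolated points of $\{F_1=F_2=0\}$ form a locally finite union of disjoint graphs of functions holomorphic in all of $\Omega$.
\end{proposition}

\begin{myproof}
Let $g$ be a germ at $s_1$ given by Lemma~\ref{local}. We show that it extends to every disc $D(s_1,r)\subset\Omega$. Otherwise its disc of convergence $D$ satisfies $\bar D\subset\Omega$, and $g$ is continuous on $\bar D$ by Lemma~\ref{noescape}. For each $s_*\in\partial D$, the point $(g(s_*),s_*)$ is a non-isolated common zero, so Lemma~\ref{local} continues $g$ across $s_*$. But the boundary of the disc of convergence must contain a singular point.

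Consequently $g$ can be continued along every path in $\Omega$, and the monodromy theorem applies. Disjointness and local finiteness follow from Lemma~\ref{local}.
\end{myproof}

\begin{theorem}\label{main}
Let $I$ be an open interval, and let $v$ be a real analytic complex-valued solution of the heat equation in $\R\times I$ which is not essentially real.

{\rm(i)} The non-isolated zeros of $v$ form a locally finite, possibly empty, union of disjoint graphs $x=\gamma(t)$, where each $\gamma$ is real analytic on all of $I$. In particular, if $v(\cdot,t_0)$ has no zeros for one $t_0\in I$, then all zeros of $v$ are isolated.

{\rm(ii)} If $I=(0,\infty)$ and $v$ is bounded, then each $\gamma$ extends holomorphically to $\Re t>0$ and is bounded as $t\to0$ along the real axis.

{\rm(iii)} Conversely, the graph of any real analytic $\gamma:I\to\R$ lies in the zero set of a real analytic solution which is not essentially real.
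\end{theorem}

\begin{myproof}
Extend $v_1,v_2$ to $\C\times\Omega$, with $\Omega\supset I$ simply connected. In case (ii) take $\Omega=\{\Re t>0\}$. The extensions are linearly independent over $\C$. Near a non-isolated zero $(x_0,t_0)$ of $v$, their common zeros form one of the graphs $g$ of Proposition~\ref{holo}. Thus $g(t_n)$ is real for a sequence of real $t_n\to t_0$, $t_n\neq t_0$, and by analyticity $g$ is real on $I$. This proves (i) and, with Lemma~\ref{mp}, also (ii).

For (iii) we use the series known from the inverse Stefan problem,
\[
v(x,t)=\sum_{n\ge0}\frac1{(2n+1)!}\,\partial_t^n\big[(1+it)(x-\gamma(t))^{2n+1}\big].
\]
By Cauchy's estimates it converges locally uniformly for complex $x$ and complex $t$ near $I$. Termwise differentiation gives $v_t=v_{xx}$. On the graph we have $v=0$ and $v_x=1+it$, so $v$ is not essentially real.
\end{myproof}

\begin{Remarks}\label{rm-main}
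(i) The theorem contains \cite[Theorem 3.3]{PS}. Indeed, let $v$ be bounded and without zeros near $\R\times\{0\}$. If $v$ is not essentially real, a graph of zeros would accumulate at a point of the initial line, so there is none. If $v$ is real, it has one sign near that line and therefore no zeros at all.

(ii) Analyticity cannot be omitted. Let $\chi$ be a real Gevrey function of order less than $2$, with $\chi=1$ for $t\le1$ and $\chi=0$ for $t\ge2$. As in Tychonoff's example, the series \eqref{sideways} with $a=\chi$ and $b=i(1-\chi)$ defines a smooth solution. It equals $1$ for $t\le1$ and $ix$ for $t\ge2$.

(iii) The arithmetic fact \eqref{schur} is indispensable. If $H_m$ and $H_n$ had a common nonzero root, then $P_m+iP_n$ would vanish on a parabola $t=-cx^2$.
\end{Remarks}

\section{Curves of zeros for localized data}\label{sec-rigid}

\begin{theorem}\label{rigid}
Let $v$ be a bounded solution in $\R\times(0,\infty)$ which is not essentially real. Assume that its data have the form \eqref{data}, with
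\begin{equation}\label{decay}
\int_\R e^{\lambda x^2\log(2+|x|)}|w_0(x)|\,dx<\infty
\end{equation}
for every $\lambda>0$. Then the non-isolated zeros of $v$ fill out exactly those lines $x=x_0+bt$, $t>0$, for which $e^{bx/2}v_0(x_0+x)$ is an odd function of $x$. If $v_0$ has no such symmetry, all zeros of $v$ are isolated.
\end{theorem}

\begin{myproof}
We have
\[
v(x_0+bt,t)=\Gamma(bt,t)\int_\R e^{-y^2/4t}e^{by/2}v_0(x_0+y)\,dy .
\]
By uniqueness for the Laplace transform, $v$ vanishes on the line if and only if the stated symmetry holds. It remains to show that each graph $\gamma$ from Theorem~\ref{main} is a line. Given such a graph, we may assume \eqref{normal}.

\smallskip
\emph{Step 1. Continuation to an entire function.}
Appell's transformation reads
\[
v_j(x,t)=\Gamma(x,t)F_j\Big(\frac x{2t},-\frac1{4t}\Big),\qquad F_j(z,s)=\int_\R e^{zy+sy^2}v_j(y,0)\,dy .
\]
The $F_j$ are linearly independent holomorphic solutions for $\Re s<0$. For $s<0$ they vanish on the graph of $g(s)=-2s\gamma(-1/4s)$. By \eqref{decay}, $F_2$ is entire. The function $F_1$ is the sum of an entire function and of multiples of
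\[
\int_0^\infty e^{\pm zy+sy^2}dy=\frac1\zeta\int_0^\infty e^{\pm zy/\zeta-y^2}dy,\qquad\zeta=\sqrt{-s}.
\]
So $F_1$ can be continued along every path in $s\neq0$. By Proposition~\ref{holo}, applied in discs, the same is true of $g$.

Lemma~\ref{noescape}, applied to $F_2$ and $D(-1,1)$, shows that $g(s)$ has a finite limit $z_*$ as $s\uparrow0$. By Lemma~\ref{branches} at $(z_*,0)$, the function $G(\zeta)=g(-\zeta^2)$, $\zeta>0$, extends holomorphically to a neighborhood of $0$. Its continuation is therefore single-valued and entire, and
\[
F_2(G(\zeta),-\zeta^2)=0\qquad(\zeta\in\C).
\]

\smallskip
\emph{Step 2. Bounds for $F_2$.}
We claim that for each $\kappa>0$ there is $C_\kappa>1$ such that $F_2$ satisfies \eqref{H} with
\begin{equation}\label{AR}
s_1=i\tau,\qquad A=\frac{\kappa}{\log R},\qquad\text{whenever }\tau\in\R,\ R\ge C_\kappa(1+|\tau|)^2 .
\end{equation}
Choose $\psi\in C_c^\infty(\R)$ with $\int w_2\psi=1$. Two integrations by parts show that $\psi(y)e^{-i\tau y^2}=\int\psi_\tau(k)e^{iky}dk$ with $|\psi_\tau(k)|\le C(1+|\tau|)^2/(1+k^2)$. Since $|F_2(ik,i\tau)|\le\|w_2\|_{L^1}$ for real $k$,
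\[
1=\int_\R\psi_\tau(k)F_2(ik,i\tau)\,dk\le C'(1+|\tau|)^2(M+1/R),
\]
where $M$ is as in \eqref{H}. Thus $M\ge1/R$ when $R\ge2C'(1+|\tau|)^2$.

Next we use \eqref{decay} with $\lambda=1/\kappa$, treating $|y|\le\sqrt R$ and $|y|>\sqrt R$ separately. This gives
\[
|F_2(z,i\tau)|\le C\exp\Big(|z|\sqrt R+\frac{\kappa|z|^2}{2\log R}\Big),
\]
with $C$ independent of $\tau$ and $R$. As $|z|\sqrt R\le R^{-1/2}(R^2+|z|^2)$, the claim follows for $C_\kappa$ large.

\smallskip
\emph{Step 3. Growth of $G$.}
Put $\delta=c_0\kappa^{-1}\log R$. For large $R$, apply Lemma~\ref{osc} with $s_1=0$ to the map $\zeta\mapsto(G(\sqrt\delta\,\zeta),-\delta\zeta^2)$. We find $|G(\zeta)|\le(1+C_0)R$ for $|\zeta|^2\le\delta/4$. Since $\kappa$ is arbitrary,
\begin{equation}\label{growth}
\log^+|G(\zeta)|=o(|\zeta|^2)\qquad(\zeta\to\infty).
\end{equation}

Now let $g$ denote either branch of $G(\sqrt{-s})$ in the upper half-plane, and put
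\[
R(\tau)=|g(i\tau)|+C_\kappa(1+\tau)^2\qquad(\tau>0).
\]
By \eqref{growth}, $\log R(\tau)=o(\tau)$. Hence $\delta=c_0\kappa^{-1}\log R(\tau)$ is less than $\tau$ for large $\tau$, and \eqref{speed} gives $|g'(i\tau)|\le2C_0R/\delta$. The derivative of the second term of $R$ is at most $2R/\tau\le2R/\delta$. Thus $(\log^2R)'\le C\kappa$ for almost all large $\tau$, with an absolute constant $C$. The lower half-plane is treated in the same way. As $\kappa$ is arbitrary, $\log^+|G(\zeta)|=o(|\zeta|)$ on the four rays where $\zeta^2$ is imaginary.

For any $\ep>0$, the function $G(\zeta)e^{-\ep\zeta}$ is thus bounded on the sides of the sector $|\arg\zeta|\le\pi/4$. By \eqref{growth} and the Phragm\'en-Lindel\"of theorem, it is bounded in the sector. The other three sectors are similar. So $G$ is of exponential type zero.

\smallskip
\emph{Step 4. Conclusion.}
The function $G$ is real on the positive axis, hence on $\R$. Therefore $v_2$ vanishes on both graphs
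\[
\gamma_\pm(t)=2t\,G\big(\pm1/(2\sqrt t)\big),\qquad\gamma_+=\gamma .
\]
Lemma~\ref{mp}(i) gives $G(\zeta)=O(\zeta^2)$ as $\zeta\to\pm\infty$. An entire function of exponential type zero with this property is a polynomial of degree at most two, again by Phragm\'en-Lindel\"of. Hence $\gamma_\pm(t)=x_0+bt\pm c\sqrt t$, and Lemma~\ref{mp}(ii) forces $c=0$.
\end{myproof}

The decay condition cannot be relaxed.

\begin{proposition}\label{curved}
For each $\lambda>0$ there is a smooth bounded $v_0$, satisfying \eqref{data} with $c_\pm=0$ and \eqref{decay} with this $\lambda$, such that $v$ is not essentially real and vanishes on a graph which is not a straight line.
\end{proposition}

\begin{myproof}
Take $p\in C_c^\infty(0,1)$ which is not essentially real, and set
\[
v_0(x)=\operatorname{sign}(x)\sum_{k\ge0}\frac{(-x)^k}{k!}\,p(x^2-k).
\]
Only the term with $k\le x^2<k+1$ is present. Stirling's formula gives $|v_0(x)|\le C\exp(-x^2\log|x|+Cx^2)$ for $|x|\ge1$. Let $F(z,s)=\int e^{zy+sy^2}v_0(y)\,dy$. Expanding $\exp(ye^s)$, we get the absolutely convergent series
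\[
F(e^s,s)=\sum_{j,k\ge0}\frac{(-1)^k}{j!\,k!}\int_\R\operatorname{sign}(y)\,y^{j+k}e^{s(y^2+j)}p(y^2-k)\,dy .
\]
The terms with $n=j+k$ even vanish, because the integrand is odd. For odd $n$, the substitution $y^2=\rho+k$ shows that the terms with $j+k=n$ add up to
\[
\frac1{n!}\int_0^1e^{s(\rho+n)}p(\rho)\sum_{k=0}^n(-1)^k\binom nk(\rho+k)^{(n-1)/2}\,d\rho .
\]
The inner sum is an $n$-th difference of a polynomial of degree less than $n$, so it is zero. Thus $F(e^s,s)=0$, which means that $v$ vanishes on the curve $x=2te^{-1/4t}$. The rescaled solution $v(\kappa x,\kappa^2t)$ with $\kappa^2>\lambda$ has all the required properties.
\end{myproof}

\begin{Remarks}
(i) Theorem~\ref{rigid} can be read as a uniqueness statement for real solutions. Two of them with compactly supported data are proportional if they vanish on a common arc which is not a straight segment.

(ii) For data that are merely bounded, Theorem~\ref{main}(ii) gives necessary conditions on a curve of zeros. We do not determine which curves occur in that class.
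\end{Remarks}

\section{The number of singularities}

We call $\phi:(0,\infty)\to(0,\infty)$ \emph{admissible} if $\phi(r)/r$ is nonincreasing and $\phi(r)/r^{2/3}$ is nondecreasing. Such a function is an increasing homeomorphism of $(0,\infty)$, and we set $\phi(0)=0$. The relevant condition is
\begin{equation}\label{DC}
\int_1^\infty\frac{\phi(r)}{r^2}\,dr=\infty .
\end{equation}
It holds for $\phi=ar$ and for $\phi=r/\log(e^3+r)$. It fails for $\phi=r/\log^2(e^6+r)$ and for $\phi=r^\alpha$ with $2/3\le\alpha<1$.

We shall use the Denjoy-Carleman theorem in the following form \cite[Theorem 1.3.8]{Hormander}. Let $r_n>0$ be increasing with $\sum1/r_n=\infty$, and let $B$ be smooth on an interval with $|B^{(n)}|\le C^{n+1}r_n^n$. If $B$ vanishes to infinite order at a point, then $B\equiv0$.

\begin{lemma}\label{late}
Let $\phi$ be admissible and satisfy \eqref{DC}. Let $v$ be the solution with data \eqref{data}, where $c_\pm\ne0$ and $\int e^{\phi(|x|)}|w_0|\,dx<\infty$. If $v$ has zeros at arbitrarily large times, then it vanishes on a continuous graph $x=\gamma(t)$, $t>T$, for some $T$.
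\end{lemma}

\begin{myproof}
We may assume \eqref{normal}. The function $E$ in \eqref{selfsim} then has a unique real zero $\xi_0$. Choose a disc $U$ centered at $\xi_0$ on which $|E'-E'(\xi_0)|\le E'(\xi_0)/4$, and let $2U$ be the concentric disc of twice the radius. For $1\le L\le\infty$ put
\[
V_j^L(\xi,\zeta)=E_j(\xi)+\frac\zeta{\sqrt\pi}\int_{-L}^Le^{-(\xi-\zeta y)^2}w_j(y)\,dy,\qquad E_1=E,\quad E_2=0 .
\]
These functions are entire for finite $L$. For $L=\infty$ we use only real $\zeta$, and then $V_j^\infty$ is $v_j$ in the variables of \eqref{selfsim}. Throughout the proof, $t=1/(4\zeta^2)$.

\smallskip
\emph{Step 1. The truncated problems.}
Let $\Lambda_L=L^2/\phi(L)$. This increases with $L$, and $\Lambda_{2L}\le4\Lambda_L$. For a large $T$, let $\Omega_L$ consist of $0$ and of all $\zeta\in\C$ for which
\[
|t+\Lambda_L|\ge\Lambda_L+T .
\]
The sets $\Omega_L$ decrease with $L$, lie in the disc $|\zeta|\le1/(2\sqrt T)$, and contain its real diameter. On $\Omega_L$ we have $|t|^2+2\Lambda_L\Re t\ge2\Lambda_LT$, that is,
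\[
\Re\zeta^2\ge4T|\zeta|^4-\frac1{8\Lambda_L}.
\]
For $|y|\le L$ we also have $y^2/\Lambda_L\le\phi(|y|)$. Hence, for $\xi\in2U$, $\zeta\in\Omega_L$ and $|y|\le L$,
\begin{align*}
-\Re(\xi-\zeta y)^2&\le C+C|\zeta||y|-4T|\zeta|^4y^2+\phi(|y|)/8\\
&\le C+CT^{-1/3}|y|^{2/3}+\phi(|y|)/8\ \le\ C+\phi(|y|)/2,
\end{align*}
if $T$ is large. The constants do not depend on $L$ or $T$. It follows that
\begin{align*}
|V_j^L-E_j|&\le CT^{-1/2}&&\text{on }2U\times\Omega_L,\\
|V_j^{2L}-V_j^L|&\le Ce^{-\phi(L)/2}&&\text{on }2U\times\Omega_{2L}.
\end{align*}
Fix $T$ so large that, by Rouch\'e's theorem and Cauchy's estimates, $V_1^L(\cdot,\zeta)$ has exactly one zero $\xi_L(\zeta)$ in $U$, and $|\partial_\xi V_1^L-E'(\xi_0)|\le E'(\xi_0)/2$ in $U$. From now on constants may depend on $T$. The function $h_L(\zeta)=V_2^L(\xi_L(\zeta),\zeta)$ is holomorphic near $\Omega_L$, and
\begin{equation}\label{diff}
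|h_{2L}-h_L|\le Ce^{-\phi(L)/2}\qquad\text{on }\Omega_{2L}.
\end{equation}

For real $\zeta$ with $|\zeta|<1/(2\sqrt T)$, we define $\xi_\infty$ and $h=h_\infty$ in the same way; they are real. All moments of $w_0$ are finite, so $V_j^L\to V_j^\infty$ in $C^\infty$ for real arguments. Hence $h$ is smooth and $h_L\to h$ in $C^\infty$.

Since $c_\pm\ne0$, $|E|$ is bounded below on $\R\setminus U$. By \eqref{selfsim}, for large $t$ the only real zero of $v_1(\cdot,t)$ is $x=\xi_\infty(\zeta)/\zeta$. Our assumption therefore says that zeros of $h$ accumulate at $\zeta=0$. So all derivatives of $h$ vanish at $0$. We must show that $h\equiv0$.

\smallskip
\emph{Step 2. The Borel transform.}
Let $q_L$ be the even part of $h_L$, or of $\zeta h_L$, regarded as a function of $t$. It suffices to show in both cases that $q_L(t)\to0$ for $t>T$, as $L\to\infty$ through powers of $2$. The function $q_L$ is holomorphic on and outside the circle $S_L=\{|t+\Lambda_L|=\Lambda_L+T\}$, including at infinity. Write $q_L=\sum_na_{L,n}t^{-n}$. By Step 1, $a_{L,n}\to0$ for each $n$. Define
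\[
B_L(k)=\frac1{2\pi i}\oint_{S_L}e^{k^2t}q_L(t)\,\frac{dt}t=\sum_{n\ge0}a_{L,n}\frac{k^{2n}}{n!}.
\]
On $S_L$ we have $|t|\ge T$ and $\Re(k^2t)\le2\Lambda_L(\Im k)^2+T|k|^2$. Fubini's theorem and Cauchy's formula give
\begin{equation}\label{inverse}
q_L(t)=t\int_0^\infty e^{-k^2t}B_L(k)\,2k\,dk\qquad(t>T).
\end{equation}
We compute $B_{2L}-B_L$ by integrating over $S_{2L}$, whose length is at most $CL^2\le Ce^{\phi(L)/4}$. By \eqref{diff},
\begin{equation}\label{Bdiff}
|B_{2L}(k)-B_L(k)|\le C\exp\big(-\tfrac14\phi(L)+8\Lambda_L(\Im k)^2+T|k|^2\big).
\end{equation}
In particular, on the real line $|B_L(k)|\le Ce^{Tk^2}$ uniformly in $L=2^j$, and $B_L$ converges to a function $B$.

\smallskip
\emph{Step 3. Quasi-analyticity.}
Let $k$ range over a bounded real interval, and let $n\ge1$. Cauchy's estimate on a circle of radius $(n/\Lambda_L)^{1/2}$, together with \eqref{Bdiff}, gives
\[
|\partial_k^n(B_{2L}-B_L)|\le C^{n+1}(n\Lambda_L)^{n/2}e^{-\phi(L)/4}.
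\]
Put $r_n=\phi^{-1}(n)$. If $L\le r_n$, then $n\Lambda_L\le n\Lambda_{r_n}=r_n^2$. If $L>r_n$, admissibility gives $L/r_n\le(\phi(L)/n)^{3/2}$, and so $n\Lambda_L\le r_n^2(\phi(L)/n)^2$. Since $(\phi(L)/n)^n\le8^ne^{\phi(L)/8}$, in both cases
\[
|\partial_k^n(B_{2L}-B_L)|\le C^{n+1}r_n^n\,e^{-\phi(L)/8}.
\]
This is summable over $L=2^j$. Also $B_1$ is entire and $r_n\ge cn$. We conclude that $B_L\to B$ in $C^\infty$ and that $|B^{(n)}|\le C^{n+1}r_n^n$ on bounded intervals. All derivatives of $B$ vanish at $0$, and by \eqref{DC}
\[
\sum_{n\ge1}\frac1{r_n}=\int_0^\infty\frac{\lfloor\phi(r)\rfloor}{r^2}\,dr=\infty .
\]
The Denjoy-Carleman theorem gives $B\equiv0$. Dominated convergence in \eqref{inverse} now shows that $q_L(t)\to0$ for $t>T$.
\end{myproof}

For the converse we need a theorem of Ingham \cite{Ingham}. If $\phi(r)/r$ is nonincreasing and \eqref{DC} fails, then every interval supports a continuous function $\chi\not\equiv0$ with $|\hat\chi(x)|\le Ce^{-\phi(|x|)}$. The function is an infinite convolution of normalized indicator functions, so $\chi\ge0$.

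\begin{theorem}\label{finite}
Let $\phi$ be admissible, and consider complex-valued data with
\begin{equation}\label{weight}
\int_\R e^{\phi(|x|)}|u_0(x)|\,dx<\infty .
\end{equation}

{\rm(i)} If \eqref{DC} holds, then for all such data the solution of \eqref{B} has only finitely many singularities in $\R\times(0,\infty)$. This applies in particular to every compactly supported $u_0\in L^1(\R)$.

{\rm(ii)} If \eqref{DC} fails, there is a smooth $u_0$ satisfying \eqref{weight} for which the solution has infinitely many singularities.
\end{theorem}

\begin{myproof}
(i) The function $v_0$ is uniformly continuous and bounded away from zero. Hence $v$ has no zeros for small $t$, and all its zeros are isolated by Remark~\ref{rm-main}(i). Moreover, $v_0$ has the form \eqref{data} with $c_\pm\ne0$ and $|w_0(x)|\le Ce^{-\phi(|x|)}$. Lemma~\ref{late}, applied with $\phi/2$, shows that $v$ has no zeros for large $t$. Finally, $v\to c_\pm$ as $x\to\pm\infty$, uniformly for bounded $t$. The zero set is thus compact and discrete.

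(ii) As in \cite[Proposition 5.1]{PS}, we take $v_0=w+if$, where $w$ is smooth, real and odd, $w>0$ on $(-\infty,0)$, and $w=1$ on $(-\infty,-1]$. Then $v_1(0,t)=0$ for all $t$. We construct the real function $f$ on the Fourier side.

Apply Ingham's theorem to $2\phi$, and convolve the resulting functions with themselves. After normalization, we obtain for $j\ge1$ nonzero functions $\chi_j\ge0$, supported in $(2^{-j-1},2^{-j})$, such that
\[
f_j(x)=\int\chi_j(k)\cos(kx)\,dk\qquad\text{satisfies}\qquad|f_j|+|f_j'|\le e^{-2\phi(|x|)} .
\]
At $x=0$, the solution with data $f_j$ equals $m_j(t)=\int\chi_j(k)e^{-k^2t}dk>0$. By the location of the supports, $m_l(t)/m_j(t)\to0$ as $t\to\infty$ whenever $l<j$.

Put $\ep_1=1$ and $t_1=0$. For $j\ge2$, first choose $\ep_j\in(0,2^{-j})$ so that
\[
\ep_jm_j(t_l)\le2^{-j}\ep_lm_l(t_l)\qquad(l<j).
\]
Then choose $t_j>t_{j-1}+1$ so that $\ep_jm_j(t_j)>2\sum_{l<j}\ep_lm_l(t_j)$. Set $f=\sum_j(-1)^j\ep_jf_j$. This function is band-limited, hence smooth, and $v_2(0,t_j)$ has the sign $(-1)^j$. In particular $f(0)\ne0$, so $v_0$ is bounded away from zero. The data $u_0=-2v_0'/v_0$ satisfy $|u_0|\le Ce^{-2\phi(|x|)}$, and hence \eqref{weight}. The solution has a singularity on the axis $x=0$ in each time interval $(t_j,t_{j+1})$.
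\end{myproof}

Theorem~\ref{rigid} and Lemma~\ref{late} together give a complete alternative for bounded $v_0$ equal to nonzero constants near $\pm\infty$. Either $v$ is essentially real, or $v_0$ is odd about some point, or $v$ has only finitely many zeros in each half-plane $t\ge\ep>0$. Here the symmetry in Theorem~\ref{rigid} must have $b=0$, because $c_\pm\ne0$.

\begin{thebibliography}{99}
\small

\bibitem{AK}
B.~Allen, M.~Kon, \emph{The Marr conjecture and uniqueness of wavelet transforms}, arXiv:1401.0542.

\bibitem{HHJK}
B.~Hall, C.-W.~Ho, J.~Jalowy, Z.~Kabluchko, \emph{The heat flow, GAF, and $SL(2;\R)$}, arXiv:2304.06665.

\bibitem{Hormander}
L.~H\"ormander, \emph{The analysis of linear partial differential operators I}, 2nd ed., Springer, Berlin, 1990.

\bibitem{Ingham}
A.~E.~Ingham, \emph{A note on Fourier transforms}, J. London Math. Soc. \textbf{9} (1934), 29--32.

\bibitem{Li}
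L.~Li, \emph{Isolated singularities of the 1D complex viscous Burgers equation}, J. Dynam. Differential Equations \textbf{21} (2009), 623--630.

\bibitem{NV}
N.~Nadirashvili, N.~Varkentina, \emph{Sets of unique continuation for heat equation}, arXiv:1403.1522.

\bibitem{PKS}
V.~G.~Papanicolaou, E.~Kallitsi, G.~Smyrlis, \emph{Analytic solutions of the heat equation}, arXiv:1906.02233.

\bibitem{PS}
P.~Pol\'a\v cik, V.~\v Sver\'ak, \emph{Zeros of complex caloric functions and singularities of complex viscous Burgers equation}, J. Reine Angew. Math. \textbf{616} (2008), 205--217; arXiv:math/0612506.

\bibitem{Schur1}
I.~Schur, \emph{Einige S\"atze \"uber Primzahlen mit Anwendungen auf Irreduzibilit\"atsfragen, II}, Sitzungsber. Preuss. Akad. Wiss., Phys.-Math. Kl. (1929), 370--391.

\bibitem{Schur2}
I.~Schur, \emph{Affektlose Gleichungen in der Theorie der Laguerreschen und Hermiteschen Polynome}, J. Reine Angew. Math. \textbf{165} (1931), 52--58.

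\end{thebibliography}
\end{document}
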